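\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Sm}{\mathsf S}
\newcommand{\Bm}{\mathsf B}
\newcommand{\cTF}{c_{\mathrm{TF}}}
\newcommand{\cW}{c_{\mathrm W}}
\newcommand{\cD}{c_{\mathrm D}}
\DeclareMathOperator{\Capa}{Cap}
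\DeclareMathOperator{\dist}{dist}

\title[Excess Charge and Capacity in Molecular TFDW Theory]{Excess Charge and Capacity in Molecular Thomas--Fermi--Dirac--von Weizs\"acker Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ionization conjecture predicts that \(K\) nuclei of total charge \(Z\) bind
at most \(Z+CK\) electrons. We determine the actual order of the maximal excess
charge in Thomas--Fermi--Dirac--von Weizs\"acker theory. Let \(A\) be the union
of the unit balls centered at the nuclei and let \(\Capa(A)\le K\) be its
Newtonian capacity. We prove that the electron number of every minimizer obeys
\(N\le Z+C\Capa(A)\), where \(C\) is independent of the number, the positions
and the charges of the nuclei. Conversely, if the exchange coefficient is
positive and all nuclear charges are at least one, then there is a minimizer
with \(N\ge Z+c\Capa(A)\). The maximal excess charge is therefore of order
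\(K/\log K\) for a chain, \(K^{1/2}\) for a square sheet and \(K^{1/3}\) for a
cubic cluster. The proofs combine maximum principles with the removal and the
insertion of droplets of electrons.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A neutral atom or molecule can often capture additional electrons, but only a
limited number of them. Let \(N_c\) be the largest number of electrons that
\(K\) fixed nuclei of total charge \(Z\) are able to hold. The ionization
problem is to estimate the excess charge \(N_c-Z\).

\paragraph{Ionization conjecture.} There is a constant \(C\), the same for all
nuclear configurations, such that \(N_c-Z\le CK\).

For the many-body Schr\"odinger operator, Lieb~\cite{Lieb1984} obtained
\[
    N_c<2Z+K .
\]
Lieb, Sigal, Simon, and Thirring~\cite{LSST} showed that \(N_c/Z\to1\) for large
fermionic atoms, and rates of convergence were found by Fefferman and
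Seco~\cite{FS} and by Seco, Sigal, and Solovej~\cite{SSS}.
Solovej~\cite{Solovej2003} proved the conjecture for Hartree--Fock atoms. A
recent preprint of OpenAI~\cite{OpenAI} gives the bound \(Z+CK\) for strict
binding in the Schr\"odinger theory when all nuclear charges are at least one.

Among density functional theories, Thomas--Fermi (TF) theory has no negative
ions at all, as Lieb and Simon~\cite{LiebSimon} proved. They appear once the
gradient correction of von Weizs\"acker is added. For the resulting TFW theory,
Benguria and Lieb~\cite{BL} established
\[
    N_c\le Z+CK ,
\]
and their estimates were refined by Solovej~\cite{Solovej1990}. Benguria and
Siedentop~\cite{BS} have recently obtained a bound of the same form in a
relativistic model without exchange.

Thomas--Fermi--Dirac--von Weizs\"acker (TFDW) theory also contains the exchange
energy \(-\cD\int\rho^{4/3}\). This term destroys convexity, and it allows
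electrons to form droplets that hold together without any nucleus. Minimizers
exist for \(N\le Z\) by a theorem of Lions~\cite{Lions1987}, and for \(N\)
slightly larger than \(Z\) by a theorem of Le Bris~\cite{LeBris}. Nonexistence
for large \(N\) is due to Lu and Otto~\cite{LuOtto} when there are no nuclei,
and to Nam and Van Den Bosch~\cite{NV} when \(Z\) is small. Frank, Nam, and Van
Den Bosch~\cite{FNV} proved the conjecture for atoms. For two nuclei and large
\(Z\), Chen and Y.~Wu~\cite{CW} obtained
\[
    N_c\le Z+CZ^{153/154}(1+\log Z)^{3/8},
\]
uniformly in the geometry, and S.~Wu~\cite{SWu} proved
\[
    N_c\le Z+C(K)
\]
for every \(K\). A later version of~\cite{CW} announces in its title a complete
resolution of the molecular conjecture. We have seen only the two-center
version. We nevertheless regard the bound \(N_c\le Z+CK\) as known, and we claim
no priority for it.

These results leave open how large the excess charge of a large molecule really
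is. Classical electrostatics suggests an answer. A conductor can be charged until
its potential reaches the value at which it starts to emit charge, and the
charge it then carries is proportional to its capacity. The purpose of this
paper is to prove that TFDW molecules follow this law:
\begin{equation}\label{eq:intro}
    c\,\Capa(A)\le N_c-Z\le C\,\Capa(A),
    \qquad A=\bigcup_{j=1}^K\overline{B(R_j,1)} ,
\end{equation}
where \(R_1,\dots,R_K\) are the nuclear positions. The upper bound holds for all
nuclear charges. The lower bound holds when \(\cD>0\) and the charges are bounded
away from zero. Since \(\Capa(A)\le K\), the upper bound contains the TFDW
excess-charge bounds listed above. It is of smaller order than \(K\) for every
connected molecule with bounded bond lengths, and it stays bounded when
arbitrarily many nuclei are placed in a fixed region.

The first difficulty is that no constant may depend on \(K\), and that even a
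bounded error for each nucleus is too large. For this reason we do not compare
the minimizer with the TF density, as is done in~\cite{FNV,CW,SWu}, and we do not
count the electrons outside \(A\). We compare the screened potential \(\Phi\)
with the equilibrium potential \(h\) of \(A\).

The second difficulty comes from the droplets. Benguria and Lieb~\cite{BL}
observed that in TFW theory the function \((\Phi^2+4\pi\cW\rho)^{1/2}\) is
subharmonic away from the nuclei. For \(\cD=0\), the upper bound
in~\eqref{eq:intro} follows readily from their argument. For \(\cD>0\),
subharmonicity can fail inside droplets, whose number and location are unknown.
Our main new estimate, Proposition~\ref{prop:droplet}, shows that the required
bound holds on average around every droplet, for a different reason: otherwise
the energy could be lowered by sending a ball around the droplet to infinity.

The third difficulty concerns the lower bound. We minimize the energy with a
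chemical potential just above the threshold for the emission of droplets, and we
must show that \(\Phi\) is then negative by a definite amount at a fixed distance
from the nuclei. Inserting an optimal droplet as a test charge shows only that
\(\Phi\) is almost nonpositive. The strict gain comes from the response of the
other electrons to the test charge. Where there are too few electrons to respond,
it comes from the nuclei, through the maximum principle of Maria and Frostman.

Several of our tools are borrowed. Besides the subharmonic function above, the
smearing argument in Proposition~\ref{prop:apriori} is from~\cite{BL}. The
comparison of the density with the potential in that proposition is a variant of
an estimate of Solovej~\cite{Solovej1990}; see also~\cite{NO}. Cutting a
minimizer and applying the binding inequality is the basic device
of~\cite{LuOtto,NV,FNV,CW}. Proposition~\ref{prop:optimal} is the analogue of a
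result of Frank and Lieb~\cite{FL} on the liquid drop model. The second-order
energy gain in Proposition~\ref{prop:insertion} is in the spirit of the work of
Lieb and Thirring~\cite{LT} on van der Waals forces.

Section~\ref{sec:main} contains the statements and the notation.
Section~\ref{sec:apriori} provides pointwise bounds for minimizers, and
Section~\ref{sec:exterior} compares the screened potential with \(h\). The upper
bound is deduced in Section~\ref{sec:upper}. Section~\ref{sec:droplets}
constructs the optimal droplet and the minimizer used for the lower bound, and
Section~\ref{sec:negative} shows that the potential of this minimizer is
negative. The lower bound and the geometric consequences are proved in
Section~\ref{sec:lower}.

\section{Main Results and Notation}
\label{sec:main}

This section sets up the variational problem and gives the precise form
of~\eqref{eq:intro}.

\subsection{The molecular TFDW problem and the main results}

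The coefficients \(\cTF>0\), \(\cW>0\) and \(\cD\ge0\) are fixed. The letters
\(C\) and \(c\) stand for positive constants that depend on these three numbers
alone, unless we say otherwise. In particular they never depend on \(K\).

Let \(K\ge1\), let \(R_1,\dots,R_K\in\R^3\) be distinct, and let
\(Z_1,\dots,Z_K\ge0\). We allow vanishing charges so as to include the case
\(V=0\). Put
\[
    Z=\sum_{j=1}^KZ_j,\qquad
    V(x)=\sum_{j=1}^K\frac{Z_j}{|x-R_j|},\qquad
    \D(\rho,\sigma)=\frac12\iint\frac{\rho(x)\sigma(y)}{|x-y|}\,dx\,dy .
\]
Integrals without a domain are taken over \(\R^3\).

\begin{definition}(TFDW energy)
A density \(\rho\ge0\) is admissible if \(\sqrt\rho\in H^1(\R^3)\). Its energy is
\[
    \E_V(\rho)=\cW\int|\nabla\sqrt\rho|^2+\int f(\rho)-\int V\rho+\D(\rho,\rho),
\]
where \(f(t)=\cTF t^{5/3}-\cD t^{4/3}\). The infimum of \(\E_V\) over admissible
densities with \(\int\rho=N\) is denoted by \(E_V(N)\), and
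\[
    N_c=\sup\{N\ge0:\ E_V(N)\text{ has a minimizer}\}.
\]
\end{definition}

Let \(A\) be the set in~\eqref{eq:intro}. We normalize the Newtonian capacity so
that a ball of radius \(r\) has capacity \(r\). Then \(1\le\Capa(A)\le K\).

\begin{theorem}\label{thm:upper}
(Capacity bound)
There is a constant \(C\), depending only on \(\cTF,\cW,\cD\), with the following
property. For every \(K\), all nuclear positions and all charges \(Z_j\ge0\), if
\(E_V(N)\) has a minimizer, then
\[
    N\le Z+C\Capa(A).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
(Sharpness)
Let \(\cD>0\) and \(z>0\). There is a constant \(c(z)>0\), depending only on
\(z,\cTF,\cW,\cD\), with the following property. For every \(K\), all nuclear
positions and all charges \(Z_j\ge z\), the problem \(E_V(N)\) has a minimizer
for some
\[
    N\ge Z+c(z)\Capa(A).
\]
\end{theorem}

\begin{corollary}\label{cor:geometry}
The excess charge has the following properties.
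\begin{enumerate}
\item[(i)] If \(n\) balls of radius one cover the nuclei, then \(N_c-Z\le Cn\).
Moreover,
\[
    N_c-Z\le C\min\Bigl\{K,\ 1+\max_{i,j}|R_i-R_j|\Bigr\}.
\]
\item[(ii)] Let \(b\ge1\), and join two nuclei when their distance is at most
\(b\). If the resulting graph is connected, then
\[
    N_c-Z\le\frac{CbK}{\log(K+1)} .
\]
\item[(iii)] Let \(\cD>0\), \(Z_j\ge1\) and \(b>0\), and let the \(K=n^d\) nuclei
occupy the points of \(\{b,2b,\dots,nb\}^d\times\{0\}^{3-d}\). Then \(N_c-Z\) is
bounded above and below by positive multiples of
\[
    \frac K{\log(K+1)}\quad(d=1),\qquad K^{1/2}\quad(d=2),\qquad K^{1/3}\quad(d=3),
\]
with factors that depend only on \(b\) and the coefficients.
\end{enumerate}
\end{corollary}

We do not compute the constants. Theorem~\ref{thm:lower} also does not assert
that a minimizer exists for every \(N<N_c\).

\subsection{Notation}

The following conventions are used in all later sections.

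\paragraph{Geometry and capacity.}
We write \(\delta(x)=\min_j|x-R_j|\), so that \(A=\{\delta\le1\}\). The means of a
function \(g\) over the sphere \(\partial B(x,r)\) and over the ball \(B(x,r)\)
are denoted by \(\Sm_rg(x)\) and \(\Bm_rg(x)\). The Coulomb potential of a
density or measure \(\tau\) is \(U_\tau=\tau*|\cdot|^{-1}\).

Let \(\lambda\) be the equilibrium measure of \(A\). It is supported on
\(\partial A\) and has total mass \(\Capa(A)\). Since \(A\) is a finite union of
closed balls, the equilibrium potential \(h=U_\lambda\) is continuous, equals one
on \(A\), is harmonic outside \(A\), and satisfies \(0<h\le1\);
see~\cite{Landkof}. Furthermore
\begin{equation}\label{eq:h}
    h(x)\ge\frac1{\delta(x)}\quad\text{if }\delta(x)\ge1,
    \qquad
    \lim_{|x|\to\infty}|x|h(x)=\Capa(A).
\end{equation}
The first bound is the minimum principle for the superharmonic function
\(h-|\cdot-R_j|^{-1}\) outside \(B(R_j,1)\).

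\paragraph{Densities and potentials.}
The symbol \(\rho_0\) denotes a minimizer of \(E_V(N)\) with \(N>0\), and
\[
    u=\sqrt{\rho_0},\qquad \Phi=V-U_{\rho_0}.
\]
By Newton's theorem,
\begin{equation}\label{eq:charge}
    \lim_{r\to\infty}r\,\Sm_r\Phi(0)=Z-N ,
\end{equation}
and for \(0<r<\delta(x)\),
\begin{equation}\label{eq:newton}
    \Sm_r\Phi(x)-\Phi(x)=\int_{B(x,r)}\Bigl(\frac1{|x-y|}-\frac1r\Bigr)\rho_0(y)\,dy\ge0 .
\end{equation}
Finally we set \(\alpha=\cD^2/(4\cTF)\), so that \(f(t)\ge-\alpha t\) for
\(t\ge0\).

\section{A Priori Bounds for TFDW Minimizers}
\label{sec:apriori}

In this section we first compute the cost of removing electrons from a minimizer.
We then bound the density, the potential and the chemical potential by constants
that do not depend on the nuclei.

\subsection{The Euler equation and the removal of electrons}

We use the binding inequality~\cite[Lemma~5]{NV}: for \(0\le M\le N\),
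\begin{equation}\label{eq:binding}
    E_V(N)\le E_V(M)+E_0(N-M),\qquad E_0(N-M)\le0 .
\end{equation}
It is obtained by translating and dilating trial densities, and it holds for
\(\cD=0\) as well. If \(\cD>0\), then
\begin{equation}\label{eq:small}
    E_0(t)\le-ct^{5/3}\qquad\text{for all sufficiently small }t>0 .
\end{equation}
Indeed, fix \(g\in C_c^\infty\) with \(\int g^2=1\). For \(t\le1\), the density
\(ts^3g(sx)^2\) has energy at most \(Cts^2+Ct^2s-ct^{4/3}s\), and we take for
\(s\) a small multiple of \(t^{1/3}\).

A minimizer solves the Euler equation
\begin{equation}\label{eq:euler}
    \cW\Delta u=\bigl(f'(\rho_0)-\Phi+\mu\bigr)u
\end{equation}
with a Lagrange multiplier \(\mu\). The derivative of \(\E_V((1-t)\rho_0)\) at
\(t=0\) is \(\mu N\), so~\eqref{eq:binding} gives \(\mu\ge0\). By the inequalities
of Hardy and Sobolev, the right side of~\eqref{eq:euler} is in \(L^2\). Hence
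\(u\in H^2(\R^3)\). In particular \(u\) is bounded and H\"older continuous, and
\(u\) and \(\Phi\) tend to zero at infinity. Away from the nuclei of positive
charge, \(u\) and \(\Phi\) are of class \(C^2\), they satisfy
\(\Delta\Phi=4\pi\rho_0\), and \(u>0\) by the strong maximum principle.

\begin{lemma}\label{lem:identity}
Let \(\theta\in H^1_{\mathrm{loc}}\) satisfy \(0\le\theta\le1\) and
\(u\nabla\theta\in L^2\), and put \(\tau=(1-\theta^2)\rho_0\). Then
\begin{equation}\label{eq:identity}
\begin{aligned}
    \E_V(\theta^2\rho_0)-\E_V(\rho_0)
    &=\mu\int\tau+\cW\int|\nabla\theta|^2\rho_0+\D(\tau,\tau)\\
    &\quad+\int\bigl(f(\rho_0-\tau)-f(\rho_0)+f'(\rho_0)\tau\bigr).
\end{aligned}
\end{equation}
If \(\eta\) satisfies the same assumptions as \(\theta\) and \(0\le t\le1/2\),
then
\begin{equation}\label{eq:second}
    \E_V\bigl((1-t\eta)\rho_0\bigr)-\E_V(\rho_0)\le t\mu\int\eta\rho_0+Ct^2J(\eta),
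\end{equation}
where
\[
    J(\eta)=\int|\nabla\eta|^2\rho_0+\int\eta^2\rho_0^{5/3}+\D(\eta\rho_0,\eta\rho_0).
\]
\end{lemma}

\begin{proof}
We have \(|\nabla(\theta u)|^2=\nabla u\cdot\nabla(\theta^2u)+|\nabla\theta|^2u^2\).
Testing~\eqref{eq:euler} with \((1-\theta^2)u\) therefore gives
\[
    \cW\int\bigl(|\nabla(\theta u)|^2-|\nabla u|^2\bigr)
    =\cW\int|\nabla\theta|^2\rho_0+\int\bigl(f'(\rho_0)-\Phi+\mu\bigr)\tau .
\]
The two Coulomb terms together change by \(\int\Phi\tau+\D(\tau,\tau)\). Adding
the change of \(\int f\) proves~\eqref{eq:identity}.

Now let \(\theta^2=1-t\eta\). Then \(|\nabla\theta|^2\le t^2|\nabla\eta|^2\). The
Dirac part of the last integrand in~\eqref{eq:identity} is nonpositive by
concavity. The TF part is at most \(\cTF t^2\eta^2\rho_0^{5/3}\), because
\((1-s)^{5/3}-1+\frac53s\le s^2\) for \(0\le s\le1/2\).
\end{proof}

\begin{lemma}\label{lem:cut}
For \(y\in\R^3\) and \(s\ge2\), there is a Lipschitz function
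\(0\le\chi\le1\), equal to one on \(B(y,s-1)\) and to zero outside \(B(y,s)\),
such that \(\tau=\chi^2\rho_0\) satisfies
\[
    -\int(\Phi+U_\tau)\tau\le C\int_{B(y,s)\setminus B(y,s-1)}\rho_0 .
\]
\end{lemma}

\begin{proof}
In the shell let \(\chi(x)=\sin\bigl(\frac\pi2(s-|x-y|)\bigr)\).
By~\eqref{eq:binding},
\[
    0\le\E_V(\rho_0-\tau)+\E_0(\tau)-\E_V(\rho_0).
\]
The Coulomb terms on the right add up to
\(\int V\tau-2\D(\tau,\rho_0-\tau)=\int(\Phi+U_\tau)\tau\). By the IMS formula,
the gradient terms add up to \(\cW\pi^2/4\) times the mass in the shell. The local
terms cancel outside the shell. Inside it, put \(a=\chi^2\) and
\(P_q=1-a^q-(1-a)^q\). Since \(0\le P_{4/3}\le P_{5/3}\le1\),
\[
    f(a\rho_0)+f((1-a)\rho_0)-f(\rho_0)\le-P_{5/3}f(\rho_0)\le\alpha\rho_0 .
    \qedhere
\]
\end{proof}

\subsection{Pointwise bounds}

\begin{proposition}\label{prop:apriori}
There is a constant \(C_0\) such that, if \(N>Z\) or \(\mu\le\alpha+1\), then
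\[
    \mu\le C_0,\qquad \Phi\ge-C_0\ \text{ in }\R^3,\qquad
    |\Phi|+u\le C_0\ \text{ in }\{\delta\ge1/2\}.
\]
Under the same assumption, for every \(b>0\) there is \(m(b)>0\), depending only
on \(b\) and the coefficients, such that
\begin{equation}\label{eq:mass}
    \int_{B(y,1)}\rho_0\ge m(b)
    \qquad\text{whenever }\delta(y)\ge2\text{ and }\rho_0(y)\ge b .
\end{equation}
\end{proposition}

\begin{proof}
Since \(f'(s^2)\) grows like \(s^{4/3}\), the number
\[
    C_1=\max_{s\ge0}\bigl((1+4\pi\cW)s-f'(s^2)\bigr)
\]
is finite. Put \(\psi=u-\Phi\). Away from the nuclei of positive charge,
\[
    \cW\Delta\psi=u\bigl(f'(u^2)-(1+4\pi\cW)u+\psi+\mu\bigr)\ge u(\psi+\mu-C_1).
\]
The function \(\psi\) tends to \(-\infty\) at these nuclei and to zero at
infinity. If \(\sup\psi>0\), the supremum is thus attained at a point where
\(\Delta\psi\le0\) and \(u>0\), and we get \(\sup\psi+\mu\le C_1\). As \(\mu\ge0\),
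we have in all cases
\begin{equation}\label{eq:uPhi}
    u\le\Phi+C_1 .
\end{equation}
If \(N>Z\), then \(\Phi\) is negative somewhere by~\eqref{eq:charge}. Hence
\(\sup\psi>0\) and \(\mu\le C_1\). This proves the first two bounds.

Fix a radial \(g\in C_c^\infty(B(0,1/8))\) with \(\int g^2=1\). For
\(\delta(x)\ge1/4\) put \(g_x=g(\cdot-x)\). We test~\eqref{eq:euler} with
\(g_x^2/u\), and we use \(\nabla u\cdot\nabla(g_x^2/u)\le|\nabla g_x|^2\) and
Jensen's inequality. This yields
\[
    v(x):=(\Phi*g^2)(x)-\mu-\cW\|\nabla g\|_2^2
    \le\int f'(\rho_0)g_x^2\le\tfrac53\cTF\bigl((\rho_0*g^2)(x)\bigr)^{2/3}.
\]
Consequently \(\Delta v=4\pi\rho_0*g^2\ge c_1v_+^{3/2}\) in \(\{\delta\ge1/4\}\),
for a constant \(c_1>0\). Let \(\delta(x_0)\ge1/2\), and consider on
\(B(x_0,1/4)\) the barrier
\[
    \beta(x)=C_2\bigl(\tfrac1{16}-|x-x_0|^2\bigr)^{-4}.
\]
Direct differentiation gives \(\Delta\beta\le5C_2^{-1/2}\beta^{3/2}\), which is at
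most \(c_1\beta^{3/2}\) if \(C_2\) is large. The difference \(v-\beta\) tends to
\(-\infty\) at the boundary, and its Laplacian is positive wherever it is
positive. Hence \(v\le\beta\), and \(v(x_0)\le C\). By~\eqref{eq:newton},
\(\Phi(x_0)\le(\Phi*g^2)(x_0)\le C\). Together with~\eqref{eq:uPhi} this is the
third bound.

Now \(u\) and \(\Delta u\) are bounded by \(C\) in \(\{\delta\ge1/2\}\). The
interior gradient estimate gives \(|\nabla u|\le C\) in \(\{\delta\ge1\}\),
and~\eqref{eq:mass} follows.
\end{proof}

\begin{lemma}\label{lem:mu}
Let \(\cD>0\). There is a constant \(\mu_0>0\) such that \(\mu\ge\mu_0\) whenever
\(N>Z\) and \(\int_{\R^3\setminus A}\rho_0\ge1\).
\end{lemma}

\begin{proof}
Let \(\zeta=\min\{1,(2\delta-1)_+\}\) and \(\eta=\zeta^2/\int\zeta^2\rho_0\). The
denominator is at least one, so
\[
    0\le\eta\le1,\qquad|\nabla\eta|^2\le16\eta,\qquad\int\eta\rho_0=1 .
\]
On the support of \(\eta\) we have \(\rho_0\le C_0^2\). Therefore \(J(\eta)\le C\).
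For small \(t>0\), the inequalities~\eqref{eq:binding}, \eqref{eq:small}
and~\eqref{eq:second} give
\[
    0\le\E_V\bigl((1-t\eta)\rho_0\bigr)+E_0(t)-\E_V(\rho_0)\le\mu t+Ct^2-ct^{5/3}.
\]
Thus \(\mu\ge ct^{2/3}-Ct\), and we fix \(t\) so that the right side is positive.
\end{proof}

\section{Exterior Estimates for the Screened Potential}
\label{sec:exterior}

In this section we assume \(N>Z\). We bound local means of the Benguria--Lieb
function
\[
    p=\bigl(\Phi^2+4\pi\cW\rho_0\bigr)^{1/2}
\]
by a multiple of \(h\), first near droplets and then everywhere.

\subsection{The potential near a droplet}

The function \(\Phi-C_0h\) is subharmonic outside \(A\), is nonpositive on
\(\partial A\), and vanishes at infinity. Hence \(w=C_0h-\Phi\) satisfies
\begin{equation}\label{eq:w}
    0\le w\le2C_0,\qquad-\Delta w=4\pi\rho_0\qquad\text{in }\R^3\setminus A .
\end{equation}

\begin{proposition}\label{prop:droplet}
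For every \(b>0\) there is a constant \(C_b\), depending only on \(b\) and the
coefficients, such that
\[
    \Bm_{\delta(y)/4}\,p(y)\le C_b\,h(y)
    \qquad\text{whenever }\delta(y)\ge100\text{ and }\rho_0(y)\ge b .
\]
\end{proposition}

\begin{proof}
We translate so that \(y=0\), and we write \(d=\delta(0)\) and \(B_r=B(0,r)\). By
Harnack's inequality, \(h\le Ch(0)\) in \(B_{d/2}\). For \(0<r\le d/2\) define
\[
    M(r)=\int_{B_r}\rho_0,\qquad\bar w(r)=\Sm_rw(0),\qquad F(r)=r\bar w(r).
\]
By~\eqref{eq:w} we have \(\bar w'(r)=-M(r)/r^2\). In particular
\(\bar w(r)\ge\bar w(r)-\bar w(2r)\ge M(r)/(2r)\) for \(r\le d/4\). Thus
\begin{equation}\label{eq:F}
    F'(r)=\bar w(r)-\frac{M(r)}r\le2C_0,\qquad M(r)\le2F(r)
    \qquad(0<r\le d/4).
\end{equation}

We derive a second bound on \(F'\) from minimality. Fix \(4\le r\le d/4\), take
\(\tau\) from Lemma~\ref{lem:cut} with \(s=r/2\), and put \(m=\int\tau\).
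By~\eqref{eq:mass},
\[
    m(b)\le M(1)\le M(r/2-1)\le m\le M(r).
\]
The function
\[
    v=w-U_\tau+\frac{3m}d
\]
is superharmonic in \(B_{d/2}\), since \(\tau\le\rho_0\). It is nonnegative on
\(\partial B_{d/2}\), since \(\tau\) vanishes outside \(B_{d/8}\). Hence \(v\ge0\)
in \(B_{d/2}\). Newton's theorem gives
\[
    \Sm_rv(0)\ge\bar w(r)-\frac mr\ge F'(r).
\]
In \(B_r\), the function \(v\) dominates the Poisson integral of its boundary
values. At a point \(x\in B_{r/2}\), the Poisson kernel with respect to the
normalized surface measure is at least \(r(r-|x|)/(r+|x|)^2\ge2/9\). Therefore
\(v\ge\frac29F'(r)\) in \(B_{r/2}\). We integrate this against \(\tau\). Since
\(v=-(\Phi+U_\tau)+C_0h+3m/d\), Lemma~\ref{lem:cut} yields
\[
    \frac29F'(r)\,m\le C\bigl(M(r/2)-M(r/2-1)\bigr)+Ch(0)\,m+\frac{3m^2}d .
\]
After division by \(m\), this becomes
\[
    F'(r)\le Ch(0)+\frac CdF(r)+C\Bigl(\frac{M(r/2)}{M(r/2-1)}-1\Bigr).
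\]
Because \(F'\le2C_0\), the last bracket may be replaced by its minimum with one.
Using \(\min\{1,t\}\le2\log(1+t)\) for \(t\ge0\), we arrive at
\begin{equation}\label{eq:ode}
    F'(r)\le Ch(0)+\frac CdF(r)+C\log\frac{M(r/2)}{M(r/2-1)}
    \qquad(4\le r\le d/4).
\end{equation}

The integral of the logarithm telescopes:
\[
\begin{aligned}
    \int_4^{d/4}\log\frac{M(r/2)}{M(r/2-1)}\,dr
    &=2\int_{d/8-1}^{d/8}\log M(s)\,ds-2\int_1^2\log M(s)\,ds\\
    &\le2\log\frac{2F(d/4)}{m(b)} .
\end{aligned}
\]
We apply Gr\"onwall's inequality to~\eqref{eq:ode}. The interval has length less
than \(d\), and \(F(4)\le8C_0\), so
\[
    F(d/4)\le C+Cd\,h(0)+C\log\frac{2F(d/4)}{m(b)} .
\]
The last term is at most \(\frac12F(d/4)+C_b\), and \(d\,h(0)\ge1\)
by~\eqref{eq:h}. Hence \(F(d/4)\le C_bd\,h(0)\), and~\eqref{eq:F} gives
\[
    \bar w(d/4)\le C_bh(0),\qquad M(d/4)\le C_bd\,h(0).
\]

For \(r\le d/4\) we have \(\bar w(r)\le\bar w(d/4)+M(d/4)/r\). Averaging over the
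ball gives \(\Bm_{d/4}w(0)\le C_bh(0)\). By the Cauchy--Schwarz inequality and
\(1/d\le h(0)\le1\),
\[
    \Bm_{d/4}u(0)\le C\bigl(d^{-3}M(d/4)\bigr)^{1/2}\le C_bh(0)^{3/2}\le C_bh(0).
\]
The claim follows because \(p\le C_0h+w+Cu\).
\end{proof}

\subsection{A maximum principle for local means}

For \(\delta(x)\ge2\) we set
\[
    P(x)=\Bm_{\delta(x)/40}\,p(x).
\]
This function is continuous, is bounded by \(C\), and vanishes at infinity.

\begin{proposition}\label{prop:P}
If \(N>Z\) and \(\int_{\R^3\setminus A}\rho_0\ge1\), then \(P\le Ch\) in
\(\{\delta\ge2\}\).
\end{proposition}

\begin{proof}
Outside \(A\), the function \(p\) is the length of the nonvanishing \(C^2\) vector
\(Y=(\Phi,\sqrt{4\pi\cW}\,u)\). Hence, by~\eqref{eq:euler},
\[
    p\,\Delta p\ge Y\cdot\Delta Y=4\pi\rho_0\bigl(f'(\rho_0)+\mu\bigr).
\]
Let \(I\) be the set where \(f'(\rho_0)+\mu<0\). If \(\cD=0\), then \(I\) is
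empty. If \(\cD>0\), Lemma~\ref{lem:mu} shows that
\(\rho_0\ge b:=(3\mu_0/(4\cD))^3\) on \(I\). Given \(x\) with \(d=\delta(x)\ge2\),
we distinguish three cases.

If \(d\le200\), then \(P(x)\le C\le Ch(x)\) by~\eqref{eq:h}.

If \(d>200\) and \(B(x,d/10)\) contains a point \(y\in I\), then
\(\frac9{10}d\le\delta(y)\le\frac{11}{10}d\). The ball \(B(x,d/40)\) lies in
\(B(y,\delta(y)/4)\), and the two balls have comparable volumes.
Proposition~\ref{prop:droplet} and Harnack's inequality give
\(P(x)\le Ch(y)\le Ch(x)\).

In the remaining case, \(d>200\) and \(p\) is subharmonic in \(B(x,d/10)\). For
\(x'\in B(x,d/40)\), this ball contains \(B(x',\delta(x')/40)\), so
\(p(x')\le P(x')\). Averaging over \(x'\) gives
\begin{equation}\label{eq:submean}
    P(x)\le\Bm_{d/40}P(x).
\end{equation}

Choose \(C_3\) so that \(P(x)\le C_3h(x)\) in the first two cases. Suppose that
\(P-C_3h\) has a positive supremum on \(\{\delta\ge2\}\). It is attained on a
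nonempty compact set, all of whose points belong to the third case.
By~\eqref{eq:submean} and the mean value property of \(h\), this set contains a
ball around each of its points. But a nonempty compact subset of \(\R^3\) cannot
be open.
\end{proof}

\section{Proof of the Upper Bound}
\label{sec:upper}

We now read off the excess charge from the behavior of the potential.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume \(N>Z\). Suppose first that \(\int_{\R^3\setminus A}\rho_0<1\).
Since \(h(R_j)=1\), Fubini's theorem gives \(\int\Phi\,d\lambda=Z-\int h\rho_0\).
By Proposition~\ref{prop:apriori},
\[
    N-Z=-\int\Phi\,d\lambda+\int(1-h)\rho_0\le C_0\Capa(A)+1\le C\Capa(A).
\]

Otherwise Proposition~\ref{prop:P} applies. Fix \(R\) such that
\(A\subset B(0,R)\). For large \(|x|\), the ball \(B(x,\delta(x)/40)\) is disjoint
from \(B(0,R)\). Since \(p\ge U_{\rho_0}-V\), the mean value property gives
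\[
    Ch(x)\ge P(x)\ge\int_{B(0,R)}\frac{\rho_0(y)}{|x-y|}\,dy-V(x).
\]
We multiply by \(|x|\), let \(|x|\to\infty\), and then let \(R\to\infty\).
By~\eqref{eq:h}, the result is \(C\Capa(A)\ge N-Z\).
\end{proof}

\section{Free Droplets and a Grand-Canonical Minimizer}
\label{sec:droplets}

In this section we construct the two densities used in the proof of
Theorem~\ref{thm:lower}. Until that proof is complete we assume \(\cD>0\) and
\(Z_j\ge z>0\), and constants may also depend on \(z\).

We need a standard splitting formula. Let \(u_n\to u_\infty\) weakly in \(H^1\) and
almost everywhere, and put \(v_n=|u_n-u_\infty|\). Then
\begin{equation}\label{eq:split}
\begin{aligned}
    \E_V(u_n^2)&=\E_V(u_\infty^2)+\E_0(v_n^2)+o(1),\\
    \|u_n\|_2^2&=\|u_\infty\|_2^2+\|v_n\|_2^2+o(1),
\end{aligned}
\end{equation}
and the same holds with \(V=0\). Indeed, the mass and the gradient term split by
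weak convergence, and the local terms split by the Brezis--Lieb
lemma~\cite{BrezisLieb}. The attraction converges by Rellich's theorem, because
\(V\in L^{5/2}_{\mathrm{loc}}\) vanishes at infinity. Finally, in \(L^{6/5}\) we
have \(u_n^2-u_\infty^2-v_n^2\to0\) strongly and \(v_n^2\to0\) weakly, so the
repulsion splits by the Hardy--Littlewood--Sobolev inequality.

\subsection{The optimal droplet}

The largest binding energy per electron in the absence of nuclei is
\[
    e_*=-\inf_{m>0}\frac{E_0(m)}m .
\]
By~\eqref{eq:small} and \(f(t)\ge-\alpha t\), we have \(0<e_*\le\alpha\).

\begin{proposition}\label{prop:optimal}
There is an admissible \(\sigma_*\ne0\) with \(\E_0(\sigma_*)+e_*\int\sigma_*=0\).
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:upper} with \(K=1\) and \(Z_1=0\), there is \(M_0>0\) such
that \(E_0(m)\) has no minimizer for \(m>M_0\). For \(M\ge M_0\) put
\[
    e_M=-\inf_{0<m\le M}\frac{E_0(m)}m>0 .
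\]
Choose \(u_n\ge0\) with \(m_n=\int u_n^2\le M\) and \(\E_0(u_n^2)/m_n\to-e_M\). For
large \(n\) we have \(\cW\|\nabla u_n\|_2^2\le\alpha m_n\), and the inequalities
of H\"older and Sobolev give
\[
    \frac{e_M}2m_n\le\cD\int u_n^{8/3}\le Cm_n^{5/6}\|\nabla u_n\|_2\le Cm_n^{4/3}.
\]
Thus \(m_n\) and \(\|u_n\|_{8/3}\) stay away from zero, while \(u_n\) is bounded
in \(H^1\). By~\cite[Lemma~I.1]{Lions1984}, a subsequence of suitable translates
converges weakly and almost everywhere to some \(u_\infty\ne0\).

The remainder \(v_n^2\) in~\eqref{eq:split} has mass at most \(M\) for large
\(n\), so \(\E_0(v_n^2)+e_M\int v_n^2\ge0\). It follows that
\(\E_0(u_\infty^2)+e_M\int u_\infty^2\le0\). By the definition of \(e_M\), equality
holds and \(u_\infty^2\) is a minimizer for its own mass. This mass is therefore
at most \(M_0\), which shows \(e_M=e_{M_0}\). Since \(M\) was arbitrary,
\(e_M=e_*\), and we take \(\sigma_*=u_\infty^2\).
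\end{proof}

We fix one such \(\sigma_*\) for the given coefficients. For \(\ell\ge2\) let
\[
    \sigma_\ell(x)=\min\{1,(\ell-|x|)_+\}^2\,\sigma_*(x),
\]
and let \(k_\ell\) be the average of \(\sigma_\ell/\int\sigma_\ell\) over all
rotations about the origin. Thus \(k_\ell\) is a radial probability density that
vanishes outside \(B(0,\ell)\).

\begin{lemma}\label{lem:truncated}
There are constants \(\kappa,b_1>0\) such that, for all \(\ell\ge2\),
\begin{equation}\label{eq:trunc}
    \E_0(\sigma_\ell)+e_*\int\sigma_\ell\le Ce^{-\kappa\ell},
    \qquad\int\sigma_\ell\ge c,\qquad
    c\le U_{k_\ell}(0)\le\|U_{k_\ell}\|_\infty\le C,
\end{equation}
and, for all \(a\ge0\) and \(0\le b\le\max\sigma_*\),
\begin{equation}\label{eq:overlap}
    f(a+b)-f(a)-f(b)\le Ca\,\mathbf 1_{\{a>b_1\}} .
\end{equation}
\end{lemma}

\begin{proof}
The density \(\sigma_*\) minimizes \(\E_0(\sigma)+e_*\int\sigma\) without a mass
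constraint. Hence \(\omega=\sqrt{\sigma_*}\) is a positive \(C^2\) solution of
\begin{equation}\label{eq:omega}
    \cW\Delta\omega=\bigl(f'(\sigma_*)+U_{\sigma_*}+e_*\bigr)\omega
\end{equation}
that vanishes at infinity. Outside a large ball \(\Delta\omega\ge\kappa^2\omega\)
with \(\kappa^2=e_*/(2\cW)\), so \(\omega\le Ce^{-\kappa|x|}\) by the maximum
principle. We apply~\eqref{eq:identity} to \(\sigma_*\), with \(V=0\) and
\(\mu=e_*\). Each of the last three terms there is at most
\(C\int_{|x|>\ell-1}\sigma_*\le Ce^{-\kappa\ell}\). This is the first bound
in~\eqref{eq:trunc}. The others hold because \(\sigma_\ell=\sigma_*>0\) in
\(B(0,1)\) and \(\sigma_*\) is bounded and integrable.

Let \(b_*=\max\sigma_*\) and \(t_0=4\cD/(5\cTF)\), so that
\(f'(s)=\frac53\cTF s^{1/3}(s^{1/3}-t_0)\). At a maximum point of \(\omega\),
equation~\eqref{eq:omega} gives \(f'(b_*)<0\). This means \(b_*^{1/3}<t_0\). The
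left side of~\eqref{eq:overlap} is the integral over \(0<s<a\) of
\[
    f'(b+s)-f'(s)
    =\tfrac53\cTF\bigl((b+s)^{1/3}-s^{1/3}\bigr)\bigl((b+s)^{1/3}+s^{1/3}-t_0\bigr).
\]
This expression never exceeds \(\frac53\cTF b_*^{2/3}\). It is nonpositive for
\(s\le b_1\) if we choose \(b_1>0\) with \((b_*+b_1)^{1/3}+b_1^{1/3}\le t_0\).
\end{proof}

\subsection{Minimization at fixed chemical potential}

For \(\varepsilon>0\) let
\[
    \G(\rho)=\E_V(\rho)+(e_*+\varepsilon)\int\rho .
\]

\begin{proposition}\label{prop:grand}
There is a constant \(\varepsilon_0\in(0,1]\) such that, for
\(0<\varepsilon\le\varepsilon_0\), the functional \(\G\) attains its infimum over
all admissible densities at some \(\rho_0\ne0\).
\end{proposition}

\begin{proof}
Let \(0<s<1\). Since \(V\mathbf 1_{\{V>s\}}\in L^{5/2}\), Young's inequality gives
\[
    \int V\rho\le s\int\rho+\frac{s\cTF}2\int\rho^{5/3}+C(V,s).
\]
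We write \(\E_0=(1-s)\E_0+s\E_0\). In the first part we use the definition of
\(e_*\), and in the second we use \(f(t)\ge\frac12\cTF t^{5/3}-2\alpha t\). Then
\[
    \G(\rho)\ge s\cW\int|\nabla\sqrt\rho|^2+\bigl(\varepsilon-(1+2\alpha)s\bigr)\int\rho-C(V,s).
\]
Taking \(s\) small, we see that the square roots of a minimizing sequence are
bounded in \(H^1\). Because \(\E_0(v_n^2)+e_*\int v_n^2\ge0\),
formula~\eqref{eq:split} shows that a weak limit point yields a minimizer. It is
not zero, since
\[
    \G\bigl(\sigma_*(\cdot-R_1)\bigr)
    \le\varepsilon\int\sigma_*-z\int\frac{\sigma_*(x)}{|x|}\,dx<0
\]
when \(\varepsilon_0\) is small.
\end{proof}

\section{Negativity of the Screened Potential}
\label{sec:negative}

In this section \(\rho_0\) is the density given by Proposition~\ref{prop:grand}.
It is a minimizer of \(E_V(N)\) for \(N=\int\rho_0\), with multiplier
\(\mu=e_*+\varepsilon\le\alpha+1\), so Proposition~\ref{prop:apriori} applies. All
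constants are independent of \(\varepsilon\). Our aim is to show that \(\Phi\) is
uniformly negative on a level set of \(\delta\).

\subsection{Insertion of a droplet}

The electrons near a point \(y\) that can respond to a test charge are measured by
\[
    q(y)=\int_{B(y,2)}\frac{\rho_0}{1+\rho_0} .
\]
We have no uniform bound on \(\rho_0\) near the nuclei, so we first compare \(q\)
with the actual mass. By~\eqref{eq:euler} and Proposition~\ref{prop:apriori},
there is a constant \(\Lambda\ge1\) such that
\begin{equation}\label{eq:nu}
    \nu:=-\Delta u+\Lambda u+\Lambda u^{7/3}\ge0\qquad\text{a.e. in }\R^3 .
\end{equation}
Note that \(\nu\in L^2\).

\begin{lemma}\label{lem:q}
For every \(y\in\R^3\),
\[
    q(y)\ge c\min\Bigl\{1,\int_{B(y,1)}\rho_0\Bigr\}^7 .
\]
\end{lemma}

\begin{proof}
Write \(B=B(y,2)\), and suppose first that \(\int_B\nu\le1\). Take a standard
cutoff \(\zeta\in C_c^\infty(B)\) with \(0\le\zeta\le1\) and \(\zeta=1\) on
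\(B(y,1)\). Multiplying~\eqref{eq:nu} by \(\zeta^4\) and integrating, we get
\[
    \int\zeta^4u^{7/3}\le1+C\int\zeta^2u\le1+C\Bigl(\int\zeta^4u^{7/3}\Bigr)^{3/7}.
\]
Hence \(\int_{B(y,1)}\rho_0^{7/6}\le C\). Since
\(\rho_0\le(\rho_0/(1+\rho_0))^{1/7}(1+\rho_0)\), H\"older's inequality gives
\(\int_{B(y,1)}\rho_0\le Cq(y)^{1/7}\).

Suppose now that \(\int_B\nu>1\). Let \(\Gamma(x)=e^{-\sqrt\Lambda|x|}/(4\pi|x|)\)
be the fundamental solution of \(-\Delta+\Lambda\). For \(0<s\le1\) put
\[
    \nu_s=\frac{s\,\nu\mathbf 1_B}{\int_B\nu},\qquad
    g=\Gamma*\nu_s,\qquad v=g-\Lambda\,\Gamma*g^{7/3}.
\]
Then \(g,v\in H^2\), \(g\ge c_2s\) on \(B\) for a constant \(c_2>0\), and
\(\|g\|_{7/3}\le s\|\Gamma\|_{7/3}\le Cs\). Since \(\nu_s\le\nu\),
\[
    (-\Delta+\Lambda)(v-u)\le\Lambda\bigl(u^{7/3}-g^{7/3}\bigr).
\]
The right side is negative where \(v>u\), because \(g\ge v\). Testing with
\((v-u)_+\) shows that \(v\le u\). As \(\Lambda\int\Gamma=1\), we obtain
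\[
    \int(g-u)_+\le\int(g-v)=\int g^{7/3}\le Cs^{7/3}.
\]
The subset of \(B\) where \(u<c_2s/2\) thus has measure at most \(Cs^{4/3}\). For
a fixed small \(s\), this is at most half the measure of \(B\). Hence
\(q(y)\ge c\).
\end{proof}

\begin{proposition}\label{prop:insertion}
For all \(x,y\in\R^3\) and \(\ell\ge2\),
\[
    (\Phi*k_\ell)(x)\le\varepsilon+Ce^{-\kappa\ell}
    +C\int_{B(x,\ell)\cap\{\rho_0>b_1\}}\rho_0-\frac{c\,q(y)^2}{(|x-y|+\ell)^2} .
\]
\end{proposition}

\begin{proof}
We remove a few electrons near \(y\) and insert a droplet at \(x\). Let
\(\zeta=\min\{1,(3-|\cdot-y|)_+\}\) and \(\eta=\zeta^2/(1+\rho_0)\).
Testing~\eqref{eq:nu} with \(\zeta^2(1+u)^{-3}\) gives
\[
    3\int\frac{\zeta^2|\nabla u|^2}{(1+u)^4}
    \le2\int\frac{\zeta|\nabla\zeta||\nabla u|}{(1+u)^3}+C .
\]
By the Cauchy--Schwarz inequality, the left side is at most \(C\). Moreover,
\[
    u|\nabla\eta|\le|\nabla\zeta|+\frac{C\zeta|\nabla u|}{(1+u)^2},\qquad
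    \eta^2\rho_0^{5/3}\le\zeta^4,\qquad\eta\rho_0\le\zeta^2 .
\]
Therefore \(J(\eta)\le C\). For \(0\le t\le1/2\) put \(\rho_t=(1-t\eta)\rho_0\).
Since \(\mu=e_*+\varepsilon\), inequality~\eqref{eq:second} reads
\begin{equation}\label{eq:Gt}
    \G(\rho_t)\le\G(\rho_0)+Ct^2 .
\end{equation}

Let \(\sigma\) be obtained from \(\sigma_\ell\) by a rotation followed by the
translation by \(x\). The density \(\rho_t+\sigma\) is admissible, and
\(|\nabla\sqrt{\rho_t+\sigma}|^2\le|\nabla\sqrt{\rho_t}|^2+|\nabla\sqrt\sigma|^2\).
We use~\eqref{eq:overlap}, \(\rho_t\le\rho_0\), and
\(V-U_{\rho_t}=\Phi+tU_{\eta\rho_0}\) to obtain
\[
\begin{aligned}
    \G(\rho_0)\le\G(\rho_t+\sigma)
    &\le\G(\rho_t)+\E_0(\sigma)+(e_*+\varepsilon)\int\sigma
      -\int\bigl(\Phi+tU_{\eta\rho_0}\bigr)\sigma\\
    &\quad+C\int_{B(x,\ell)\cap\{\rho_0>b_1\}}\rho_0 .
\end{aligned}
\]
In \(B(x,\ell)\) we have \(U_{\eta\rho_0}\ge\beta:=q(y)/(|x-y|+\ell+3)\). We
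insert~\eqref{eq:trunc} and~\eqref{eq:Gt}, divide by \(\int\sigma_\ell\ge c\), and
average over the rotation. This gives
\[
    (\Phi*k_\ell)(x)\le\varepsilon+Ce^{-\kappa\ell}
    +C\int_{B(x,\ell)\cap\{\rho_0>b_1\}}\rho_0+Ct^2-t\beta .
\]
Since \(\beta\le C\), we may take for \(t\) a small fixed multiple of \(\beta\),
and the claim follows.
\end{proof}

The overlap term in Proposition~\ref{prop:insertion} is present only if there are
already electrons near \(x\). Those electrons lower the potential by themselves.

\begin{lemma}\label{lem:T}
For \(r\ge1\), let \(T(r)=\sup_{\{\delta\ge r\}}\Phi\). If \(\ell\ge2\),
\(\delta(x)\ge1+3\ell\), and \(\rho_0>b_1\) somewhere in \(B(x,\ell)\), then
\begin{equation}\label{eq:well}
    \Phi(x)\le T(\delta(x)-3\ell)-\frac{c_3}\ell
\end{equation}
with a constant \(c_3>0\). Moreover, for all \(r\ge1\),
\begin{equation}\label{eq:T}
    T(r)\le\varepsilon+Ce^{-c\sqrt r}.
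\end{equation}
\end{lemma}

\begin{proof}
Under the first assumption, \(B(x,2\ell)\) carries mass at least \(m(b_1)\),
by~\eqref{eq:mass}. Formula~\eqref{eq:newton} with radius \(3\ell\)
gives~\eqref{eq:well} with \(c_3=m(b_1)/6\).

If instead \(\rho_0\le b_1\) in \(B(x,\ell)\), then~\eqref{eq:newton} and
Proposition~\ref{prop:insertion} give
\(\Phi(x)\le(\Phi*k_\ell)(x)\le\varepsilon+Ce^{-\kappa\ell}\). Since \(T\) is
nonincreasing, the two cases together yield
\[
    T(r+3\ell)\le\max\Bigl\{\varepsilon+Ce^{-\kappa\ell},\ T(r)-\frac{c_3}\ell\Bigr\}.
\]
We start from \(T(1)\le C_0\) and iterate \(\lceil C_0\ell/c_3\rceil\) times. The
result is \(T(C_4\ell^2)\le\varepsilon+Ce^{-\kappa\ell}\) for all \(\ell\ge2\),
with a constant \(C_4\). This proves~\eqref{eq:T} for \(r\ge4C_4\). For smaller
\(r\) it follows from \(T\le C_0\).
\end{proof}

\subsection{Regions with few electrons}

The next lemma belongs to pure potential theory. Its proof uses three classical
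facts. A uniformly bounded sequence of subharmonic functions has a subsequence
converging in \(L^1_{\mathrm{loc}}\) to a subharmonic
function~\cite[Theorem~4.1.9]{Hormander}. By the Riesz decomposition, a
nonnegative superharmonic function on \(\R^3\) is a constant plus the Coulomb
potential of a positive measure. By the Maria--Frostman maximum principle, an upper
bound for the potential of a compactly supported positive measure holds everywhere
if it holds on the support. For the last two facts
see~\cite[Chapter~I]{Landkof}.

\begin{lemma}\label{lem:frostman}
For \(a,b>0\) there is \(L_0\ge4\) such that the following holds for \(L\ge L_0\).
Let \(X\subset\R^3\) be finite with \(\dist(0,X)=L\). Let \(v\) be continuous and
subharmonic in \(B(0,L^2/2)\), harmonic where \(\dist(\cdot,X)>\sqrt L\), and
suppose that \(0\le v\le b\). If
\[
    \Sm_rv(R)\ge a\qquad\text{for all }R\in X\cap B(0,L^2/4)
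    \text{ and }\sqrt L\le r\le L,
\]
then \(v(0)\ge a/2\).
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with \(L_n\to\infty\). After dividing all
lengths by \(L_n\), we have functions \(v_n\) on \(B(0,L_n/2)\) and sets \(X_n\)
with \(\dist(0,X_n)=1\) and \(v_n(0)<a/2\). We pass to a subsequence such that
\(v_n\to v_\infty\) in \(L^1_{\mathrm{loc}}(\R^3)\), where \(v_\infty\) is
subharmonic and \(0\le v_\infty\le b\). The set
\[
    \Sigma=\Bigl\{y\in\R^3:\ \liminf_{n\to\infty}\dist(y,X_n)=0\Bigr\}
\]
is closed and nonempty. Every point outside \(\Sigma\) has a neighborhood in which
\(v_n\) is harmonic for all large \(n\). Hence \(v_\infty\) is harmonic outside
\(\Sigma\).

Let \(y\in\Sigma\), and choose \(y_n\in X_n\) with \(y_n\to y\) along a
subsequence. For fixed \(0<s\le1\) and large \(n\), the hypothesis gives
\[
    \Bm_sv_n(y_n)\ge a\bigl(1-s^{-3}L_n^{-3/2}\bigr).
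\]
As the \(v_n\) are uniformly bounded, it follows that \(\Bm_sv_\infty(y)\ge a\). A
subharmonic function is the limit of its means over shrinking balls, so
\(v_\infty\ge a\) on \(\Sigma\).

Write \(b-v_\infty=\gamma+U_\xi\), where \(\gamma\) is a constant and \(\xi\) is a
positive measure supported in \(\Sigma\). Then \(U_\xi\le b-a-\gamma\) on
\(\Sigma\), and \(b-a-\gamma\ge0\) because \(\Sigma\) is not empty. We apply the
Maria--Frostman principle to the restrictions of \(\xi\) to large closed balls. By
monotone convergence, \(U_\xi\le b-a-\gamma\) everywhere. Thus \(v_\infty\ge a\) in
\(\R^3\). Finally, \(v_n\) is harmonic in \(B(0,1/2)\) for large \(n\), so
\[
    v_n(0)=\Bm_{1/2}v_n(0)\longrightarrow\Bm_{1/2}v_\infty(0)\ge a .
\]
This contradicts \(v_n(0)<a/2\).
\end{proof}

\subsection{The potential on a level set}

\begin{proposition}\label{prop:negative}
There is \(L\ge4\), depending only on \(z\) and the coefficients, such that
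\(\varepsilon=L^{-103}\le\varepsilon_0\) and, for this choice of \(\varepsilon\),
\[
    \Phi\le-\varepsilon\qquad\text{on }\{\delta=L\}.
\]
\end{proposition}

\begin{proof}
Let \(L\) be large, put \(\varepsilon=L^{-103}\) and \(\ell=\sqrt L\), and let
\(\delta(x)=L\). We consider three cases. In each of them, the required size of
\(L\) depends only on \(z\) and the coefficients.

Suppose first that \(\rho_0>b_1\) somewhere in \(B(x,\ell)\). Then
Lemma~\ref{lem:T} gives
\[
    \Phi(x)\le\varepsilon+Ce^{-c\sqrt L}-c_3L^{-1/2}\le-\varepsilon .
\]

Suppose next that \(\rho_0\le b_1\) in \(B(x,\ell)\) and that
\(\int_{B(x,L^2)}\rho_0\ge1/L\). We cover \(B(x,L^2)\) by \(CL^6\) unit balls with
centers in it. One of them, say \(B(y,1)\), carries mass at least \(cL^{-7}\), so
\(q(y)\ge cL^{-49}\) by Lemma~\ref{lem:q}. By~\eqref{eq:newton} and
Proposition~\ref{prop:insertion},
\[
    \Phi(x)\le(\Phi*k_\ell)(x)\le\varepsilon+Ce^{-\kappa\sqrt L}-cL^{-102}\le-\varepsilon .
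\]

In the remaining case, \(\tau=\rho_0\mathbf 1_{B(x,L^2)}\) has mass less than
\(1/L\). By~\eqref{eq:trunc}, we have \(0\le U_\tau*k_\ell\le C/L\).
Proposition~\ref{prop:insertion} shows that \(\Phi*k_\ell\le C/L\) throughout
\(B(x,L^2/2)\). Hence, for a suitable constant \(C_5\), the continuous function
\[
    v=\frac{C_5}L-(\Phi+U_\tau)*k_\ell
\]
satisfies \(0\le v\le C_0+1\) in \(B(x,L^2/2)\). In this ball
\[
    \Delta v=4\pi\sum_{j=1}^KZ_j\,k_\ell(\cdot-R_j),
\]
so \(v\) is subharmonic, and it is harmonic where \(\delta>\ell\). Let
\(R_j\in B(x,L^2/4)\) and \(\ell\le r\le L\). The function
\(v+Z_jU_{k_\ell}(\cdot-R_j)\) is still subharmonic, and
\(U_{k_\ell}=1/r\) on \(\partial B(0,r)\). Therefore
\[
    \Sm_rv(R_j)\ge v(R_j)+Z_j\Bigl(U_{k_\ell}(0)-\frac1r\Bigr)
    \ge z\Bigl(c-\frac1\ell\Bigr)\ge a
\]
for a constant \(a>0\) and all large \(L\). We apply Lemma~\ref{lem:frostman} with
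the origin at \(x\), with \(X\) the set of nuclei, and with \(b=C_0+1\). It gives
\(v(x)\ge a/2\), and hence
\[
    \Phi(x)\le(\Phi*k_\ell)(x)\le\frac{C_5}L-v(x)\le\frac{C_5}L-\frac a2\le-\varepsilon .
    \qedhere
\]
\end{proof}

\section{Proof of the Lower Bound and of the Corollary}
\label{sec:lower}

It remains to carry the last estimate to infinity and to evaluate some capacities.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take \(L\) and \(\varepsilon\) from Proposition~\ref{prop:negative}, and let
\(\rho_0\) be the corresponding minimizer of \(\G\). It is a minimizer of
\(E_V(N)\) for \(N=\int\rho_0\). The function \(\Phi+\varepsilon h\) is subharmonic
in \(\{\delta>L\}\) and vanishes at infinity. It is nonpositive on \(\{\delta=L\}\)
because \(h\le1\). By the maximum principle,
\[
    \Phi\le-\varepsilon h\qquad\text{in }\{\delta\ge L\}.
\]
We average over large spheres and use~\eqref{eq:h} and~\eqref{eq:charge}. This
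gives \(N-Z\ge\varepsilon\Capa(A)\), which is the assertion with
\(c(z)=L^{-103}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geometry}]
Capacity is monotone and subadditive. In (i), the set \(A\) is covered by \(n\)
closed balls of radius two. It also lies in a closed ball of radius
\(1+\max_{i,j}|R_i-R_j|\). So (i) follows from Theorem~\ref{thm:upper}.

For the other two parts, consider
\[
    W(x)=\sum_{j=1}^K\frac1{\max\{1,|x-R_j|\}} .
\]
This is the potential of unit charges spread uniformly over the spheres
\(\partial B(R_j,1)\). Since \(h=1\) on these spheres, \(\int W\,d\lambda=K\).
Hence
\begin{equation}\label{eq:W}
    \frac K{\max_AW}\le\Capa(A)\le\frac K{\min_AW} .
\end{equation}

In (ii), fix \(x\in A\). Number the nuclei so that \(|x-R_1|\le1\) and every later
nucleus is joined to an earlier one. Then \(|x-R_j|\le1+(j-1)b\le jb\), and so
\(W(x)\ge b^{-1}\log(K+1)\). Now we apply~\eqref{eq:W} and
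Theorem~\ref{thm:upper}.

In (iii), let \(x\in A\) lie within distance one of \(R_i\). Up to factors
depending on \(b\), the value \(W(x)\) is comparable to
\(1+\sum_{j\ne i}b/|R_i-R_j|\). For \(1\le k\le n-1\), at most \(Ck^{d-1}\) nuclei
have distance \(kb\) from \(R_i\) in the maximum norm. For \(k\le(n-1)/2\), at
least \(k^{d-1}\) nuclei do. Thus \(W\) is comparable on \(A\) to
\(\sum_{k=1}^nk^{d-2}\), that is, to \(\log(n+1)\), \(n\) and \(n^2\) for
\(d=1,2,3\). The assertion follows from~\eqref{eq:W} and
Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\end{document}
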